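\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Simpler Algorithms for Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein and Falmagne showed how to find all pairs shortest paths in a medium in quadratic time, and how to list the states of a black box medium in polynomial space. We give short proofs of both theorems directly from the axioms. The first uses one linked list and no amortization. The second replaces reverse search by a recursion that splits the medium in two. This recursion is faster by a factor of the number of tokens, and also produces short reset sequences.
\end{abstract}

\section{Introduction}

Media, introduced by Falmagne~\cite{Fal97} and developed further in~\cite{FalOvc02,EFO08}, describe systems that change by small reversible steps. Examples include the topological orderings of a directed acyclic graph, the acyclic orientations of a graph, and the cells of a hyperplane arrangement.

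We are given finite sets of {\em states} and {\em tokens}. A token $t$ sends each state $S$ to a state $St$, and is {\em effective} for $S$ when $St\ne S$. A {\em reverse} of $t$ is a token $\tilde t$ such that, for distinct states $S$ and $Q$, the equations $St=Q$ and $Q\tilde t=S$ are equivalent. A {\em message} is a string of tokens, applied from left to right. It is {\em consistent} if no token appears in it together with its reverse, {\em vacuous} if every token appears as often as its reverse, and {\em stepwise effective} for $S$ if, starting from $S$, each of its tokens changes the state. A consistent message $w$ that is stepwise effective for $S$ is a {\em straight path} from $S$ to $Sw$. The system is a {\em medium} when the following axioms hold:

\begin{enumerate}
\item Every token has exactly one reverse.
\item Every state can be sent to every other state by a consistent message.
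\item A message that is stepwise effective for $S$ returns to $S$ exactly when it is vacuous.
\item The concatenation of two straight paths ending at the same state is consistent.
\end{enumerate}

Throughout, $n\ge 2$ is the number of states, $\tau$ the number of tokens, and $m$ the number of effective transitions.

\section{New Results}

Eppstein and Falmagne~\cite{EppFal08} began the algorithmic study of media. They do not single out one main theorem, so we reprove the two with the most involved proofs, on shortest paths and on black box media. Their theorems on complements and reset sequences follow with little extra work. We do not revisit closed orientations.

First, we build the table of all distances and first steps of shortest paths in time $O(n^2)$. The algorithm of~\cite{EppFal08}, reused in~\cite{Epp11}, moves a target state around a tour of the medium. It keeps, for every source, a pointer into a changing list of tokens and, for every token, a list of sources. It repairs the pointers by searches whose cost must be amortized. We keep the tour but treat one source at a time. The set of all correct answers then changes by at most one token per step, so there is nothing to search for. Updating one row at a time along a spanning tree is the technique of Bj\"orklund and Lingas~\cite{BjoLin01} for Boolean matrix products and their witnesses (see also~\cite{JKLP25}). Our contribution is to observe that it applies here and can replace the earlier data structure.

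Second, we list the states of a black box medium in time $O(n\tau T)$ and space $O(s+\tau)$, where $T$ is the time for a transition and $s$ the size of a state. The bound in~\cite{EppFal08} is $O(n\tau^2T)$ in the same space. It is proved by reverse search~\cite{AviFuk96}, with canonical paths defined by an orientation of the tokens that has to be discovered during the search. We use instead the classical binary partition method~\cite{Law72,ReaTar75}, and need no orientation, canonical paths, or parent test. The point is that a single effective transition supplies both a partition into two parts and a state in each part. Faster listing algorithms were already known for special media, such as arrangements in fixed dimension~\cite{Sle98} and the lower sets of a partial order~\cite{Epp08}.

\section{Preliminaries}

The {\em adjacency list} representation of a medium stores, for each state $S$, the pairs $(t,St)$ with $St\ne S$. We count tokens, pointers, and lengths as single words with constant-time operations. As usual, we assume that each token is effective somewhere. (Axiom~1 permits at most one exception, which can be ignored.) Deleting ineffective tokens from the message in Axiom~2 shows that there is a straight path from any state to any other.

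We need just one structural fact. It is due to Falmagne~\cite{Fal97}, in the language of {\em contents}, and corresponds to Djokovi\'c's description of isometric subgraphs of hypercubes~\cite{Djo73}. We include a proof.

\begin{lemma}
\label{sides}
Each pair $\{t,\tilde t\}$ partitions the states into two nonempty {\em sides} $H_t$ and $H_{\tilde t}$, in such a way that:
\begin{enumerate}
\item[(a)] An effective transition passes from $H_{\tilde t}$ to $H_t$ if and only if its token is $t$.
\item[(b)] Every straight path from $S$ to $Q$ consists of one copy of each token in
$$D(S,Q)=\{t\mid S\notin H_t,\ Q\in H_t\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a token $t$ of the pair and a state $R$ with $Rt\ne R$. By Axiom~3 the message $t$ is not vacuous, so $t\ne\tilde t$. Let $h(Q)$ be the number of copies of $t$ minus the number of copies of $\tilde t$ in a stepwise effective message from $R$ to $Q$. The choice of message does not matter: following one and retracing another returns to $R$, so the round trip is vacuous. Hence an effective transition raises $h$ by one if its token is $t$, lowers it by one if its token is $\tilde t$, and otherwise preserves it. Also, $h(R)=0$ and $h(Rt)=1$.

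If $h(Q)<0$, a straight path from $Q$ to $R$ contains $t$, while $\tilde t$ is a straight path from $Rt$ to $R$. If $h(Q)>1$, a straight path from $Q$ to $Rt$ contains $\tilde t$, while $t$ is a straight path from $R$ to $Rt$. Both cases contradict Axiom~4. So $H_t=h^{-1}(1)$ and $H_{\tilde t}=h^{-1}(0)$ partition the states and satisfy~(a). A straight path cannot use both $t$ and $\tilde t$, so it crosses between these sides at most once, which gives~(b).
\end{proof}

\section{Distances and Complements}

A {\em length function} assigns to each token a real number $\lambda(t)$, possibly negative, with $\lambda(t)+\lambda(\tilde t)\ge 0$. The {\em distance} from $S$ to $Q$ is the least total length of a stepwise effective message from $S$ to $Q$. By Lemma~\ref{sides}(a), copies of $t$ and $\tilde t$ alternate in such a message, so it consists of the tokens of $D(S,Q)$ together with some reverse pairs. Thus straight paths are shortest, and the distance is the total length of $D(S,Q)$.

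If $t\in D(S,Q)$ is effective for $S$, then $D(St,Q)=D(S,Q)\setminus\{t\}$, so $t$ begins a straight path from $S$ to $Q$. Our task is therefore to find, for each $S\ne Q$, the total length of $D(S,Q)$ and a member of it that is effective for $S$.

\begin{theorem}
\label{apsp}
From the adjacency lists of a medium and a length function, we can compute in time $O(n^2)$ a table giving, for all states $S\ne Q$, the distance from $S$ to $Q$ and the first token of a straight path from $S$ to $Q$.
\end{theorem}

\begin{proof}
In time $O(m)$, depth first search gives a closed walk $W$ of $2n-2$ effective transitions that visits every state. It crosses each edge of the search tree in both directions, so it also tells us the reverse of each token it uses. Since $W$ enters every side, it uses every token. Hence $\tau\le 2n-2$ and $m\le n\tau=O(n^2)$.

Fix $S$, and mark the tokens effective for $S$. Go once around $W$, starting from $S$ with an empty doubly linked list $L$. At a step with token $t$:
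\begin{quote}
If $\tilde t$ is in $L$, delete it. Otherwise insert $t$, at the front of $L$ if $t$ is marked and at the back if it is not.
\end{quote}
The step changes sides only for the pair $\{t,\tilde t\}$, either returning to the side of $S$ or leaving it. So $L$ always lists $D(S,Q)$, where $Q$ is the current state, and the marked tokens come first. When $Q\ne S$ there is a marked token in $L$, namely the first token of any straight path from $S$ to $Q$. We may therefore record the head of $L$, and the total length of $L$, as the entry for $(S,Q)$.

With a running total of lengths and a pointer from each token to its node in $L$, each step takes constant time. Each of the $n$ choices of $S$ thus takes time $O(n)$.
\end{proof}

The proof gives slightly more than the statement: after $O(m)$ preprocessing, any one row of the table can be computed by itself in time $O(n)$.

Two states are {\em complementary} when they lie on opposite sides of every pair. This agrees with the definition by disjoint contents in~\cite{EppFal08}, since by Lemma~\ref{sides}(b) the tokens occurring on straight paths to $Q$ are those with $Q\in H_t$.

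\begin{corollary}
All complementary pairs of states can be found in time $O(n\tau)$.
\end{corollary}

\begin{proof}
Label each state by $\tau/2$ bits, recording for each pair whether the state is on the same side as the start of $W$. Each step of $W$ flips one bit, and by Lemma~\ref{sides}(b) distinct states have distinct labels. Store the labels in a binary trie and look up the bitwise complement of each.
\end{proof}

\section{Black Box Media}

A {\em black box medium} is given by its list of tokens, one state $S_0$, and a procedure that computes $St$ from $S$ and $t$ in time $T$. Each state has a unique representation, of size at most $s$, which we may only copy, compare for equality, or pass to the procedure. Reverses are not given. As in~\cite{EppFal08}, copying and comparison are charged to $T$, and the procedure's own workspace is not counted.

For a set $F$ of tokens closed under reversal, let $C(S,F)$ be the set of states that lie on the same side as $S$ of every pair outside $F$. When $F$ contains all tokens, $C(S,F)$ contains all states.

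\begin{lemma}
\label{split}
If no token of $F$ is effective for $S$, then $C(S,F)=\{S\}$. If $t\in F$ is effective for $S$ and $F'=F\setminus\{t,\tilde t\}$, then $C(S,F)$ is the disjoint union of $C(St,F')\subseteq H_t$ and $C(S,F')\subseteq H_{\tilde t}$.
\end{lemma}

\begin{proof}
A straight path from $S$ to another state of $C(S,F)$ uses only tokens of $F$, and its first token is effective for $S$. This proves the first claim. For the second, $St\in H_t$ and $S\in H_{\tilde t}$, while $St$ and $S$ are on the same side of every other pair.
\end{proof}

\begin{theorem}
\label{list}
The states of a black box medium can be listed, each exactly once, in time $O(n\tau T)$ and space $O(s+\tau)$.
\end{theorem}

\begin{proof}
Keep two global variables, a state $S$ and an array of flags representing $F$. Start with $S=S_0$ and all tokens in $F$, and call the following procedure.
\begin{verbatim}
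   Split():
       if no token of F is effective for S:
           output S
       else:
           choose t in F effective for S
           find the token r with (St)r = S
           remove t and r from F
           S := St;  Split()
           S := Sr;  Split()
           put t and r back into F
\end{verbatim}
By Lemma~\ref{sides}(a), $r=\tilde t$. By Lemma~\ref{split} and induction on $|F|$, a call outputs each state of $C(S,F)$ once, and returns with $S$ and $F$ unchanged.

The calls form a binary tree with $n$ leaves, so there are $2n-1$ of them. Each scans the tokens at most twice, in time $O(\tau T)$. The recursion has depth at most $\tau/2$ and stores only the two tokens $t$ and $r$ at each level. Apart from this we store the flags and a constant number of states.
\end{proof}

\section{Reset Sequences}

A {\em reset sequence} is a message that sends all states to the same state. The proof of the following theorem in~\cite{EppFal08}, by topological ordering, is already short. Our recursion gives another, which works equally well for black box media.

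\begin{theorem}
For any state $S_0$, there is a message of length $n-1$ that sends every state to $S_0$. It can be found in time $O(m)$ from adjacency lists, or output within the bounds of Theorem~\ref{list} from a black box with starting state $S_0$.
\end{theorem}

\begin{proof}
Run {\tt Split} from $S_0$, but instead of outputting states, output $r$ between the two recursive calls. This produces one token for each of the $n-1$ internal nodes of the recursion tree. We claim that the message $w(S,F)$ produced by a call uses only tokens of $F$ and sends all of $C(S,F)$ to $S$.

At a leaf this is trivial. Otherwise
$$w(S,F)=w(St,F')\;\tilde t\;w(S,F').$$
Tokens of $F'$ map each of the two parts in Lemma~\ref{split} into itself. So, by induction, the first factor sends each state of $C(S,F)$ either to $St$ or into $C(S,F')$. The token $\tilde t$ sends $St$ to $S$ and fixes the states of $C(S,F')\subseteq H_{\tilde t}$. The last factor then sends all of these states to $S$.

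For the $O(m)$ bound, note that the calls with a given state $S$ form a single chain of second recursive calls, ending at the leaf for $S$. Along this chain $F$ only shrinks, so each search for $t$ can resume in the adjacency list of $S$ where the previous one stopped. We find $r$ by scanning the list of $St$ once, just before its chain begins. Thus each list is scanned at most twice.
\end{proof}

\section{Conclusions}

Both main algorithms rest on the same two facts: a transition changes sides for only one pair of tokens, and any other state can be approached by an effective token.

The time in Theorem~\ref{apsp} matches the size of the output. The $O(n\tau)$ transitions used in Theorem~\ref{list} are also necessary in the worst case for a deterministic algorithm. To see this, take the medium whose states are the empty set and the singletons of a $d$-element set, and whose tokens insert or delete an element when the result is a state. Adding one set $\{x,y\}$ gives another medium, and this can be detected only by trying to insert $y$ into $\{x\}$ or $x$ into $\{y\}$. Hence $\binom d2=\Omega(n\tau)$ transitions must be tried.

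Our reset sequences have length exactly $n-1$, and need not be shortest. We leave untouched the question, raised in~\cite{EppFal08}, of whether a shortest one can be found efficiently.

\end{document}
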